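\documentclass[reprint,amsmath,amssymb,aps]{revtex4-1}
\usepackage{hyperref}
\newcommand{\ce}{c_{\text{eff}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}
\title{Reflected Entropy and Markov Gap for General Conformal Interfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The reflected entropy across a conformal interface diverges logarithmically, with a coefficient set by the effective central charge $\ce$. We study its finite part without the replica trick. For two adjacent intervals whose union is centered on the interface, we express the reflected entropy exactly through a single-interval entropy. It follows that the Markov gap is at least $\frac{\ce}{3}\log 2$, and that equality requires $\ce$ to equal the energy transmission coefficient $c_{LR}$. For two disjoint mirror intervals in the adjacent limit, we obtain the lower bound $\frac{2\ce}{3}\log 2$. We also calculate the limiting gap for the Dirac interface at arbitrary transmission and for holographic interfaces.
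\end{abstract}
\maketitle

\section{Introduction}

The entanglement entropy $S(A)=-\tr\rho_A\log\rho_A$ describes how a pure state is shared between two parties. With three parties, a useful quantity is the reflected entropy \cite{DF}. One regards $\sqrt{\rho_{AB}}$ as a pure state on $ABA^*B^*$ and sets $S_R(A,B)=S(AA^*)$. Its excess over the mutual information is the Markov gap,
\begin{equation}\label{eq:def}
h\equiv S_R(A,B)-I(A:B)=I(A:B^*|B),
\end{equation}
which detects tripartite entanglement \cite{AR,Zou,HPS}. Adjacent intervals in a homogeneous CFT have $h=\frac c3\log2$ \cite{Zou}. For time-symmetric states of pure AdS$_3$ gravity, $h$ is at least $\frac c3\log 2$ per endpoint of the entanglement wedge cross section \cite{HPS}.

In this article we consider an interface CFT (ICFT), with central charge $c_1$ at $x<0$ and $c_2$ at $x>0$. Entanglement across the interface is measured by $\ce$ \cite{SS}, and energy transmission by the coefficient $c_{LR}$ of the stress tensor two-point function across it \cite{QRW}. For $A=[-b,-a]$ and $B=[a,b]$ with $a\ll b$, Kusuki \cite{Kusuki} found
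\begin{equation}\label{eq:kusuki}
S_R(A,B)=\frac{\ce}{3}\log\frac ba+\text{const}.
\end{equation}
He gave the Markov gap for topological interfaces, as $\frac{2c}{3}\log2$ plus interface-dependent terms, and left the general case open. Later work treated thin-brane models \cite{Tang,Basak}, and Ref.~\cite{Tang} looked numerically for the value $\frac{\ce}{3}\log2$ for adjacent intervals. Is the Markov gap obtained by replacing $c$ with $\ce$? If not, does the bound of \cite{HPS} survive at an interface, without holography?

We show that the replacement gives a lower bound, which is in general strict. For adjacent intervals we obtain the exact formula (\ref{eq:SR}) and the bound (\ref{eq:bound}), for every position of the cut. For the setup of (\ref{eq:kusuki}) we obtain the bound (\ref{eq:disjoint}). Under one further assumption, we also bound the constant in (\ref{eq:kusuki}) from both sides. We then evaluate the gap for two classes of non-topological interfaces, in (\ref{eq:dirac}) and (\ref{eq:holo}).

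We build on recent work on single intervals in ICFT \cite{KKOSW,AKM,ABHK,Wang,GKOW}. The closest is that of Gramaglia, Karch, Ooguri and Wang \cite{GKOW}, who proved $c_{LR}\le\ce$. The convexity of the function $G$ below is their result. They also note the resulting inequality for the entropy constant that we call $\log g-\delta$, and its equality case. What we add is the identification of this constant with a Markov gap, the results at finite cross ratio and for disjoint intervals, and the evaluation of the gap in examples.

\section{Mutual Information in Interface CFT}

We consider a unitary ICFT with a unique vacuum, and work at the level of rigor of the entropic $c$-theorem \cite{CH}. The cutoff $\epsilon$ is always removed first, with all endpoints away from the interface. We use three standard properties.

(i) Interval entropies are continuous in the endpoints. They are covariant under conformal maps that preserve the interface, and a short interval on side $i$ has entropy $\frac{c_i}{3}\log(l/\epsilon)$.

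(ii) Strong subadditivity (SSA) holds on Cauchy surfaces, which may contain null segments.

(iii) The modular flow of $[-b,b]$ is the conformal flow that fixes its endpoints \cite{BW,JO}. This flow preserves the interface.

Assign to a point the null coordinates $u=t-|x|$ and $v=t+|x|$. M\"obius maps act on $u$ and $v$ simultaneously and leave $(v-u)/\epsilon$ invariant. Two points with $u_2<u_1<v_1<v_2$ have one invariant $y>0$, given by either of
\begin{align}
\cosh^2\frac y2&=\frac{v_1-u_2}{v_1-u_1}\cdot\frac{v_2-u_1}{v_2-u_2},\label{eq:cosh}\\
\sinh^2\frac y2&=\frac{u_1-u_2}{v_1-u_1}\cdot\frac{v_2-v_1}{v_2-u_2}.\label{eq:sinh}
\end{align}
For points at equal time and at distances $a<b$ from the interface, $y=\log(b/a)$. By (i), an interval has entropy
\begin{equation}\label{eq:S}
S=\sum_{\text{ends}}\frac{c_{\text{end}}}{6}\log\frac{2|x|}{\epsilon}
+\begin{cases}G(y)&\text{crossing},\\ F_i(y)&\text{within side } i.\end{cases}
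\end{equation}
Here $G(0)=\log g$ is the interface entropy. The same $G$ applies to $[-a,b]$ and $[-b,a]$, because $x\to ab/x$ maps one to the complement of the other. Without an interface, $G=\frac c3\log\cosh\frac y2$ and $F_i=\frac c3\log\sinh\frac y2$. We therefore define
\begin{equation}
C_G(y)=6G'(y)\coth\frac y2,\quad C_i(y)=6F_i'(y)\tanh\frac y2.
\end{equation}

SSA says that the entropy gained by extending one end of an interval cannot increase when the other end is extended. The endpoint terms in (\ref{eq:S}) cancel from this statement.

A crossing interval is extended by raising $v_1$ or $v_2$. Raising $v_1$ lowers the first factor of (\ref{eq:cosh}), and raising $v_2$ raises the second, by independent amounts. Hence $G$ is convex in $\log\cosh^2\frac y2$, and $C_G$ is nondecreasing. Its limits are \cite{GKOW}
\begin{equation}\label{eq:limits}
C_G(0^+)=c_{LR},\qquad C_G(\infty)=\ce\ge0 .
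\end{equation}
The second relation serves as the definition of $\ce$. It agrees with that of \cite{SS}, since by the Araki--Lieb inequality moving an endpoint from $0$ to a fixed $a$ changes the entropy by an amount bounded in $b$. The first relation is derived in \cite{GKOW} for compact CFTs, assuming that removal of the regulator commutes with endpoint derivatives. We use it only in statements that mention $c_{LR}$.

An interval within one side is extended by raising $u_1$ or $v_2$. Each move raises one factor of (\ref{eq:sinh}) and leaves the other fixed. Hence $F_i$ is concave in $\log\sinh^2\frac y2$, and $C_i$ is nonincreasing, with $C_i(0^+)=c_i$. This is the argument of \cite{CH} on a half-space; compare its AdS version \cite{AST}.

Two equal-time inequalities relate these functions. SSA applied to $[a,b]\subset[-a',b]$, with $b$ increased, gives $F_2'(y)\ge G'(y')$ for all $y,y'>0$ \cite{ABHK}, and likewise for $F_1$. Thus $C_i(\infty)\ge\ce$. Weak monotonicity,
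\[
S([-b,a])+S([-a,b])\ge S([-b,-a])+S([a,b]),
\]
gives
\begin{equation}\label{eq:weak}
F_1(y)+F_2(y)\le 2G(y).
\end{equation}
Thus $C_1(\infty)+C_2(\infty)\le2\ce$, so both limits equal $\ce$. For all $y$ we now have
\begin{equation}\label{eq:chain}
c_{LR}\le C_G(y)\le\ce\le C_i(y)\le c_i .
\end{equation}

In particular, $G-\ce y/6$ is nonincreasing and $F_i-\ce y/6$ is nondecreasing. By (\ref{eq:weak}) they have finite limits,
\begin{equation}\label{eq:asym}
G=\frac{\ce}{6}y+\delta+o(1),\quad F_i=\frac{\ce}{6}y+\gamma_i+o(1),
\end{equation}
which satisfy
\begin{equation}
\nu\equiv2\delta-\gamma_1-\gamma_2\ge0 .
\end{equation}

For the adjacent intervals $A=[-b,a]$ and $B=[a,b]$ with $0<a<b$, Eq.~(\ref{eq:S}) gives
\begin{equation}\label{eq:MI}
I(A:B)=\frac{c_2}{3}\log\frac{2a}{\epsilon}+G(y)+F_2(y)-G(0).
\end{equation}

\section{Reflected Entropy of Adjacent Intervals}

We keep $A=[-b,a]$ and $B=[a,b]$. The Euclidean map $z\to(b+z)/(b-z)$ sends $AB$ to the positive real axis and the interface to the unit circle. By (iii), $\rho_{AB}$ is the rotation by $2\pi$ about the origin. Its square root is the rotation by $\pi$, which is the path integral that prepares the vacuum. The canonical purification is therefore the ICFT vacuum itself, with mirror map $x\to b^2/x$, as in the homogeneous case \cite{BW,MTconj}.

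It follows that $BB^*$ is the single interval $[a,b^2/a]$. Its invariant is $2y$, and the cutoff at its mirror endpoint is $\epsilon b^2/a^2$. Since $S(AA^*)=S(BB^*)$, we obtain
\begin{equation}\label{eq:SR}
S_R(A,B)=\frac{c_2}{3}\log\frac{2a}{\epsilon}+F_2(2y).
\end{equation}
No conformal block approximation is involved. Subtracting (\ref{eq:MI}) gives
\begin{equation}\label{eq:h}
h(y)=F_2(2y)-F_2(y)-G(y)+G(0).
\end{equation}
We write both differences as integrals and use
\[
\int_y^{2y}\coth\frac s2\,ds-\int_0^y\tanh\frac s2\,ds=2\log2 .
\]
This yields the sum rule
\begin{equation}\label{eq:sum}
\begin{aligned}
h(y)=\frac{\ce}{3}\log2
&+\frac16\int_y^{2y}\big(C_2(s)-\ce\big)\coth\frac s2\,ds\\
&+\frac16\int_0^{y}\big(\ce-C_G(s)\big)\tanh\frac s2\,ds .
\end{aligned}
\end{equation}
Both integrands are nonnegative by (\ref{eq:chain}), which also bounds them from above. For every $y>0$, we conclude that
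\begin{equation}\label{eq:bound}
\begin{aligned}
h(y)&\ge\frac{\ce}{3}\log2,\\
h(y)&\le\frac{c_2}{3}\log2+\frac{c_2-c_{LR}}{3}\log\cosh\frac y2 .
\end{aligned}
\end{equation}
A cut at $x<0$ is described by exchanging the two sides.

When the cut approaches the interface, (\ref{eq:asym}) and (\ref{eq:h}) give a finite limit,
\begin{equation}\label{eq:hstar}
\begin{aligned}
h_*&\equiv\lim_{y\to\infty}h(y)=\log g-\delta\\
&=\frac{\ce}{3}\log2+\frac16\int_0^\infty\big(\ce-C_G(s)\big)\tanh\frac s2\,ds .
\end{aligned}
\end{equation}
It is the same from either side. If $c_{LR}<\ce$, the last integrand in (\ref{eq:sum}) is positive near $s=0$, and the lower bound is strict for every $y$, including $y=\infty$. If $c_{LR}=\ce$, then $C_G$ is constant. Therefore
\begin{equation}
h_*=\frac{\ce}{3}\log2\quad\Longleftrightarrow\quad c_{LR}=\ce .
\end{equation}

The bounds (\ref{eq:bound}) extend by conformal maps. On a ring of length $L$ with the interface and its conjugate at opposite points, one replaces $x$ by $\tan(\pi x/L)$ in the definition of $y$. On the line at temperature $T$, one replaces it by $\tanh(\pi Tx)$.

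\section{Reflected Entropy of Disjoint Intervals}

We turn to the setup of (\ref{eq:kusuki}), with $A=[-b,-a]$ and $B=[a,b]$. The modular flow of $AB$ is no longer geometric. We will isolate two contributions to the gap, near $|x|=a$ and $|x|=b$, each of which becomes geometric as $a/b\to0$. We need one more standard property.

(iv) A shrinking hole in a region can be ignored. The algebras of the regions with a hole generate the algebra of the full region (strong additivity), also when the hole surrounds the interface, and vacuum entropies conditioned on these regions converge accordingly. In addition, vacuum mutual information vanishes at large conformal separation.

We also use three facts about operator algebras. Relative entropy, and hence mutual information, is lower semicontinuous under convergence of all expectation values \cite{OP}. It converges along an increasing family of algebras to its value on the algebra they generate \cite{OP}. Finally, if von Neumann algebras increase to $\mathcal M$ and one vector is cyclic and separating for all of them and for $\mathcal M$, their modular conjugations converge strongly to that of $\mathcal M$ \cite{DDFL}.

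Fix $b$ and $\lambda'>\lambda=e^{\ell}>1$. For small $a$, the interval $A$ contains the separated pieces
\[
X_a=[-\lambda a,-a],\ \ M=[-\tfrac{b}{\lambda'},-\lambda'a],\ \ X_b=[-b,-\tfrac b\lambda].
\]
We discard the rest of $A$ in (\ref{eq:def}), apply the chain rule, and drop $I(M:B^*|B)\ge0$. This gives
\begin{equation}\label{eq:split}
h\ge I(X_a:B^*|BM)+I(X_b:B^*|BMX_a).
\end{equation}
The inversion $x\to ab/x$ preserves $A$, $B$ and $M$, and exchanges $X_a$ with $X_b$. The first term thus equals $I(X_b:B^*|BM)$.

Let $Z=[b/\lambda,b]$, $Y=[-b/\lambda',b]$ and $Y_d=Y\setminus(-d,d)$ for a small $d>0$. Once $\lambda'a<d$, both $BM$ and $BMX_a$ contain $Y_d$ and lie in $Y$. Each term in (\ref{eq:split}) is a difference of two mutual informations, so monotonicity gives
\begin{equation}\label{eq:local}
h\ge2\big[I(X_b:Y_dZ^*)-I(X_b:Y)\big].
\end{equation}
The second term is evaluated in the vacuum and does not depend on $a$.

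The first term depends on $a$ only through the expectation values $\langle O\,J_aO'J_a\rangle$. Here $O$ is supported in $X_bY_d$, $O'$ is supported in $Z$, and $J_a$ is the modular conjugation of $AB$. By (iv) and the Reeh--Schlieder property, $J_a$ converges strongly as $a\to0$ to the conjugation of $[-b,b]$. The latter maps $Z$ to $\tilde Z=[b,\lambda b]$. Lower semicontinuity, followed by the limit $d\to0$, gives
\[
\liminf_{a\to0}h\ge2\big[I(X_b:Y\tilde Z)-I(X_b:Y)\big],
\]
where everything on the right is a vacuum quantity.

The bracket equals $S(\tilde Z|Y)-S(\tilde Z|X_bY)$. As $\lambda'\to\lambda$, the hole between $X_b$ and $Y$ closes, and by (iv) and (\ref{eq:S}) the bracket tends to $G(2\ell)-2G(\ell)+G(0)$. As $\ell\to\infty$, this tends to $\log g-\delta$. We arrive at
\begin{equation}\label{eq:disjoint}
\liminf_{a/b\to0}\big[S_R(A,B)-I(A:B)\big]\ge2h_*\ge\frac{2\ce}{3}\log2 .
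\end{equation}
Eqs.~(\ref{eq:bound}) and (\ref{eq:disjoint}) have the form of the bound of \cite{HPS} for one and two endpoints, with $\ce$ in place of $c$. Neither requires a gravity dual. For topological interfaces, (\ref{eq:disjoint}) shows that the additional terms in the Markov gap of \cite{Kusuki} are nonnegative in total.

The argument also applies to the left-right reflected entropy of \cite{Kusuki}, provided left and right movers are defined by a chiral algebra that is preserved by the boundary and obeys (iv). Unfolding gives the chiral vacuum on $AB$, with $G=\frac c6\log\cosh\frac y2$. The left-right Markov gap in the adjacent limit is then at least $\frac c3\log2$.

Let us now consider the constant in (\ref{eq:kusuki}). The complement of $AB$ has two components, whose mutual information vanishes as $y\to\infty$. Purity then gives
\begin{equation}
I(A:B)=\frac{\ce}{3}y+\gamma_1+\gamma_2-2\log g+o(1).
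\end{equation}
Combining this with (\ref{eq:disjoint}), we find
\begin{equation}\label{eq:lower}
S_R(A,B)\ge\frac{\ce}{3}\log\frac ba-\nu-o(1).
\end{equation}

An upper bound needs an assumption that we have not derived from (i)--(iv). The state on $X_bX_b^*$ converges to the vacuum on $[-\lambda b,-b/\lambda]$, and we \emph{assume} that its entropy converges as well. Set $\lambda'=\lambda$, so that $A=X_aMX_b$. The chain rule and SSA give
\[
\begin{aligned}
S_R&\le S(X_aX_a^*)+S(X_bX_b^*)+2S(M|X_aX_b)\\
&=2F_1(2\ell)+2F_1(y)-4F_1(\ell)+o(1).
\end{aligned}
\]
Here we used the inversion symmetry and $I(X_a:X_b)\to0$; the endpoint terms cancel. Sending $y\to\infty$ and then $\ell\to\infty$, we obtain
\begin{equation}\label{eq:upper}
S_R(A,B)\le\frac{\ce}{3}\log\frac ba+o(1).
\end{equation}
Under this assumption, the constant in (\ref{eq:kusuki}) lies in $[-\nu,0]$. If $\nu=0$, it vanishes and the gap tends to $2h_*$. The assumption is used nowhere else.

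\section{Free Fermion Interface}

We now evaluate $h_*$ for a massless Dirac fermion with a charge-conserving interface of transmission probability $\cT$, for which $c_{LR}=\cT$. The entropy of an asymmetric interval was studied in several limits in \cite{KMM}, and written as a Fredholm determinant in \cite{AFF}. We need its constant term at large $y$, for which a different determinant is convenient.

Unfolding gives two chiral fermions on a line \cite{MT}, with correlator $(1+\Sigma)/2$ and $\Sigma(x,x')=\frac i\pi\,\mathrm{p.v.}\frac{1}{x-x'}$. The interval $[-a,b]$ contains both flavors on $(-a,a)$, one flavor on $V_-=(-b,-a)$, and one on $V_+=(a,b)$. The last two have squared overlap $1-\cT$. Define
\[
N_\beta=\cosh\pi\beta+\Sigma\sinh\pi\beta ,
\]
a positive operator with inverse $N_{-\beta}$. With each operator restricted to the region, the entropy is (see, e.g., \cite{AFF})
\[
S=\frac\pi2\int_0^\infty d\beta\,\frac{\log\det N_\beta+\log\det N_{-\beta}}{\sinh^2\pi\beta}.
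\]
Let $D_\beta(y)$ be $\log\det N_\beta$ minus its value at $\cT=0$.

On the positive half-line, $\Sigma$ multiplies $x^{-1/2+ik}$ by $\tanh\pi k$, so $N_\beta$ multiplies it by $\cosh\pi(k+\beta)/\cosh\pi k$. The reciprocal is the multiplier of $N_{-\beta}$ at $k+\beta$. By M\"obius covariance, the restriction to any interval $V$ obeys
\begin{equation}\label{eq:inv}
(N_\beta|_V)^{-1}=e^{-i\beta z}\,N_{-\beta}|_V\,e^{i\beta z},
\end{equation}
where $e^z$ is an increasing M\"obius map from $V$ to $(0,\infty)$. We need $z_b=\log\frac{b+x}{b-x}$ for $|x|<b$ and $z_a=\log\frac{x-a}{x+a}$ for $|x|>a$.

We eliminate $(-a,a)$ by a Schur complement. For a single flavor, call the resulting operator on $V_-\cup V_+$ $N'$. A Schur complement is the inverse of the corresponding block of the inverse operator. We apply this once on the whole line and once on $(-b,b)$, and use (\ref{eq:inv}). On $V_-\cup V_+$ this gives
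\begin{equation}\label{eq:schur}
N'=e^{i\beta z_a}N_\beta e^{-i\beta z_a},\quad
N'^{-1}=e^{-i\beta z_b}N_{-\beta}e^{i\beta z_b}.
\end{equation}
The interface multiplies the off-diagonal blocks of $N'$ by the flavor overlap. By the first formula, the result is unitarily equivalent to the operator for the interval $[a,b]$, or for $[-b,-a]$. Thus $F_i-G$ is independent of $\cT$, as already observed in the literature (see \cite{AFF}). Setting $\cT=1$ shows that $\nu=0$.

Put $Q=(N'_{++})^{-1}N'_{+-}(N'_{--})^{-1}N'_{-+}$, a trace class operator with spectrum in $[0,1)$. Then
\[
e^{D_\beta}=\frac{\det(1-(1-\cT)Q)}{\det(1-Q)}
=\det\big(1-\cT(N'^{-1})_{+-}N'_{-+}\big).
\]
Inserting (\ref{eq:schur}) and setting $x=ae^s$, we find
\begin{equation}\label{eq:det}
D_\beta(y)=\log\det\big(1+\mu(WK)^2\big),\quad\mu=\cT\sinh^2\pi\beta,
\end{equation}
on $L^2(0,y)$. Here $K$ is convolution with $K(s)=1/(2\pi\cosh\frac s2)$, whose Fourier transform is $\sech\pi k$. The operator $W$ multiplies by $w(s)^\alpha w(y-s)^{-\alpha}$, with $w(s)=\tanh\frac s2$ and $\alpha=-i\beta$.

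Since $D_\beta$ is real, complex conjugation shows that it is even in $\beta$. It vanishes at $y=0$, and $G$ is constant at $\cT=0$. Hence
\begin{equation}\label{eq:Gint}
G(y)-G(0)=\pi\int_0^\infty d\beta\,\frac{D_\beta(y)}{\sinh^2\pi\beta}.
\end{equation}

To expand (\ref{eq:det}) at large $y$, we write $\tr(WK)^m$ as the integral over $\mathbb R^m$ of $U_1U_2\prod_jK(s_j-s_{j+1})$, with cyclic indices and
\[
U_1=\prod_j\Theta(s_j)w(s_j)^\alpha,\quad U_2=\prod_j\Theta(y-s_j)w(y-s_j)^{-\alpha}.
\]
Now use $U_1U_2=U_1+U_2-1+(1-U_1)(1-U_2)$. At fixed $\beta$ we have $|1-U_1|\le C\sum_j\min(1,e^{-s_j})$, and similarly for $U_2$, while $K(s)\le e^{-|s|/2}$. Therefore
\begin{equation}\label{eq:trace}
\tr(WK)^m=t_my+e_m(\alpha)+e_m(-\alpha)+O(C^me^{-y/4}).
\end{equation}
Here $t_m=\frac1\pi\int_0^\infty\sech^m\pi k\,dk$, and
\[
e_m(\alpha)=\int_0^\infty ds\,\big[(w^\alpha K)^m(s,s)-t_m\big]
\]
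is defined with operators on the half-line. It is analytic for $\re\alpha>-1$, so it suffices to calculate it for $\alpha\ge0$.

Let $\phi_k(x)={}_2F_1(\frac12-ik,\frac12+ik;1+\alpha;\frac{1-x}{2})$. It decays at infinity. The discontinuity formula for ${}_2F_1$ and Euler's transformation give, for $x>1$,
\[
\phi_k(-x-i0)-\phi_k(-x+i0)=2i\cosh\pi k\,\Big(\frac{x-1}{x+1}\Big)^{\alpha}\phi_k(x).
\]
Cauchy's formula then reads
\[
\int_1^\infty\frac{dx'}{\pi(x+x')}\Big(\frac{x'-1}{x'+1}\Big)^{\alpha}\phi_k(x')=\frac{\phi_k(x)}{\cosh\pi k}.
\]
Thus $w^{\alpha/2}Kw^{\alpha/2}$ has eigenvalue $\sech\pi k$ on $e^{s/2}w^{\alpha/2}\phi_k(e^s)\propto e^{s/2}P^{-\alpha}_{-1/2+ik}(e^s)$. These Legendre functions, with $k>0$, form the complete set of the generalized Mehler--Fock transform \cite{DLMF}. The normalized eigenfunctions behave at large $s$ as $\chi_k\simeq\sqrt{2/\pi}\cos(ks+\theta)$, with
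\[
\theta(k)=k\log2+\arg\Gamma(ik)-\arg\Gamma(\tfrac12+\alpha+ik).
\]
The Wronskian identity for Legendre's equation gives
\[
\pi\int_0^L\chi_k^2\,ds=L+\theta'(k)+\frac{\sin(2kL+2\theta)}{2k}+o(1).
\]
We integrate this against $\sech^m\pi k$. Since $\theta(0^+)=-\pi/2$, the oscillating term leaves a constant, and
\[
e_m(\alpha)=\frac1\pi\int_0^\infty\theta'(k)\sech^m\pi k\,dk-\frac14 .
\]

Define $f(k)=\log(1+\mu\sech^2\pi k)$. For small $|\mu|$, summing (\ref{eq:trace}) gives $D_\beta=\frac y\pi\int_0^\infty f\,dk+E+O(e^{-y/4})$, where
\begin{equation}\label{eq:E}
\begin{aligned}
E=-\frac{f(0)}{2}+\frac1\pi\int_0^\infty dk\,f(k)\re\Big[&2\log2+2\psi(1+ik)\\
&-\sum_\pm\psi(\tfrac12+ik\pm i\beta)\Big]
\end{aligned}
\end{equation}
and $\psi$ is the digamma function.

This expansion extends to all $\mu>0$. The eigenvalues of $(WK)^2$ lie in $[0,1]$, because $\|WK\|\le1$ and $(WK)^2\sinh^2\pi\beta$ is similar to $Q(1-Q)^{-1}$. Their sum is $O(y)$. At fixed $\beta$, the remainder is therefore analytic in $\mu\in\mathbb C\setminus(-\infty,-1]$ and $O(y)$ on compact sets. It is exponentially small on a disk, so by the two-constants theorem it tends to zero throughout this domain.

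We now set $\mu=\sinh^2\pi\sigma$, that is,
\begin{equation}
\sinh\pi\sigma=\sqrt{\cT}\,\sinh\pi\beta .
\end{equation}
Then $e^f=\cosh\pi(k+\sigma)\cosh\pi(k-\sigma)/\cosh^2\pi k$. Transforming $f''$ gives
\[
\frac1\pi\int_0^\infty f(k)\cos ks\,dk=\frac{1-\cos\sigma s}{s\sinh\frac s2}.
\]
At $s=0$ this shows that the slope of $D_\beta$ is $\sigma^2$. The digamma terms in (\ref{eq:E}) equal $\int_0^\infty ds\cos ks\,(\cos\beta s-e^{-s/2})/\sinh\frac s2$, and so
\begin{equation}\label{eq:E2}
E=2\sigma^2\log2-\int_0^\infty ds\,\frac{(1-\cos\sigma s)(\cosh\frac s2-\cos\beta s)}{s\sinh^2\frac s2}.
\end{equation}
If $\beta$ is replaced by $\sigma$, the integrand becomes $[q(s/2)-q(s)]/s$ with $q(s)=\sin^2\sigma s/\sinh^2\frac s2$. This Frullani integral equals $4\sigma^2\log2$.

It remains to take the limit inside (\ref{eq:Gint}). Logarithms of principal minors of a positive operator obey the same inequality as SSA (the Hadamard--Fischer inequality), with equality for crossing intervals at $\cT=0$. Hence $D_\beta$ is convex in $y$. The function $\sigma^2y-D_\beta(y)$ is then nondecreasing from $0$ to $-E$, and monotone convergence applies. We recover the known effective central charge \cite{EP} in the form
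\begin{equation}\label{eq:ceff}
\ce=6\pi\int_0^\infty\frac{\sigma^2\,d\beta}{\sinh^2\pi\beta},
\end{equation}
and obtain the Markov gap at arbitrary transmission,
\begin{equation}\label{eq:dirac}
\begin{aligned}
h_*={}&\frac{\ce}{3}\log2+\pi\int_0^\infty\frac{d\beta}{\sinh^2\pi\beta}\\
&\times\int_0^\infty ds\,\frac{(1-\cos\sigma s)(\cos\sigma s-\cos\beta s)}{s\sinh^2\frac s2}.
\end{aligned}
\end{equation}
The inner integral is the logarithm of a ratio of Barnes functions, of the kind familiar from Painlev\'e VI connection constants \cite{ILT}.

There are two simple checks. The second term of (\ref{eq:dirac}) vanishes at $\cT=0$ and $\cT=1$, where $c_{LR}=\ce$. Also, at small $y$ the operator $WK$ has one dominant eigenvalue, $y\beta/(2\sinh\pi\beta)$. Eq.~(\ref{eq:Gint}) then gives $G(y)-G(0)\simeq\cT y^2/24$, in agreement with (\ref{eq:limits}).

\section{Holographic Interface}

Consider a classical Einstein gravity dual with metric
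\[
ds^2=dr^2+R(r)^2\,\frac{d\zeta^2-dt^2}{\zeta^2},\qquad R_*=\min R .
\]
Its crossing geodesics and their finite terms were studied in \cite{AKM,ABHK}. A geodesic with momentum $p$ conjugate to $\log\zeta$ has $y=\int dr\,p/(R\sqrt{R^2-p^2})$. The Ryu--Takayanagi formula \cite{RT} gives
\[
4G_N\big[G(y)-G(0)\big]=py-\int dr\Big(1-\sqrt{1-p^2/R^2}\Big).
\]
The right side is a Legendre transform, so $G'=p/4G_N$. The limits $p\to R_*$ and $p\to0$ reproduce the known values $\ce=3R_*/2G_N$ \cite{KKOSW} and $1/c_{LR}=\frac{G_N}{3}\int dr/R^2$ \cite{Bachas}. The inverse transform at $p=R_*$ gives
\begin{equation}\label{eq:holo}
h_*=\frac{1}{4G_N}\int dr\Big(1-\sqrt{1-R_*^2/R^2}\Big).
\end{equation}
Since $\frac q2\le1-\sqrt{1-q}\le q$ for $0\le q\le1$, we find
\begin{equation}\label{eq:window}
\frac{\ce^2}{6c_{LR}}\le h_*\le\frac{\ce^2}{3c_{LR}}.
\end{equation}

For a thin brane between two copies of unit AdS$_3$, $R=\cosh(|r|-r_*)$ with $r_*\ge0$. Then $\ce=c$ and $c_{LR}=c/(1+\tanh r_*)$, and (\ref{eq:holo}) becomes
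\begin{equation}
h_*=\frac c3\log\frac{2c}{c_{LR}}.
\end{equation}
In this model the logarithmic term of $S_R$ is independent of the tension, while the Markov gap determines the energy transmission.

The lower bound in (\ref{eq:window}) does not hold in every ICFT. For the Dirac interface, (\ref{eq:E2}) and $1-\cos\sigma s\le\sigma^2s^2/2$ give $-E\le C\sigma^2\log(2+\beta)$. Let $\Lambda=\log(1/\cT)\gg1$. We use $\pi\sigma\le\sqrt{\cT}\sinh\pi\beta$ for $\beta<\Lambda$ and $\sigma\le\beta$ otherwise, and find $h_*=O(\cT\Lambda\log\Lambda)$. On the other hand, the range $\mu\le1$ of (\ref{eq:ceff}) shows that $\ce^2/c_{LR}$ is at least of order $\cT\Lambda^2$. Weakly transmitting fermions thus violate (\ref{eq:window}), which is consequently a nontrivial condition for a gravity dual of this type.

\section{Discussions}

We have shown that $\frac{\ce}{3}\log2$ per endpoint is a lower bound on the Markov gap in two configurations across a general conformal interface. For a cut that approaches the interface, the bound is attained exactly when $c_{LR}=\ce$, and we calculated the excess for free fermions and in holography.

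Three questions remain. First, our argument needs $AB$ to be symmetric about the interface, and we do not know whether the bound holds for asymmetric unions. Second, (\ref{eq:upper}) rests on a continuity assumption. The inequality needed there would follow from monotonicity of $S_R$ under partial trace, but this monotonicity fails for general quantum states \cite{HLS}. Third, $h_*$ is defined in the regime $\epsilon\ll a\ll b$. A lattice cut placed exactly on the interface, as in \cite{Tang}, may depend on how the Hilbert space is factorized there. It would be useful to compare both placements with (\ref{eq:dirac}) in a hopping chain with a defect bond.

\end{document}
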